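\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{main}{Main Theorem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\mc}{\mathcal}
\newcommand{\ve}{\varepsilon}
\newcommand{\SU}{\mathrm{SU}(2)}
\newcommand{\ds}{\mathrm{d}s}
\newcommand{\js}{\langle\sigma\rangle}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\Rc}{Rc}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[Neckpinches with $\SU$ symmetry]
{Ricci flows on $\mc S^1\times\mc S^3$ with $\SU$ symmetry\\ become round at the optimal rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider Ricci flow from an arbitrary $\SU$-invariant metric on $\mc S^1\times\mc S^3$.
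We prove that it develops a Type-I singularity modeled on the round cylinder, which confirms a
conjecture of Isenberg, Knopf, and \v Se\v sum. The eccentricity of an orbit of radius $r$ is
$O(r^4)$ throughout space-time, and this rate is attained by every nonround solution in the class
treated by those authors. The diameter stays bounded, and for an open dense set of initial data the
singular set consists of finitely many necks.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A geometric flow often has more symmetry at a singularity than it had initially. The classical
example is Hamilton's theorem on three-manifolds of positive Ricci curvature \cite{Ha82}. For local
singularities of Ricci flow, Angenent and Knopf \cite{AK04,AK07} showed that rotationally symmetric
necks approach the shrinking cylinder. This raises two questions: which necks acquire rotational
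symmetry, and how quickly?

Isenberg, Knopf, and \v Se\v sum \cite{IKS} took up these questions for \emph{diagonal} metrics
\begin{equation}\label{diagonal}
G=\ds^2+\sum_{i=1}^3f_i(s)^2\,\omega^i\otimes\omega^i
\end{equation}
on $\mc S^1\times\mc S^3$, where $(\omega^i)$ is a Milnor coframe on $\mc S^3=\SU$. They conjectured
that every neckpinch of this form is asymptotically rotationally symmetric
\cite[Appendix~A.4]{IKS}. Their theorem concerns the \emph{biaxial} case $f_1=f\leq g=f_2=f_3$. It
gives a Type-I bound under a lower bound on scalar curvature. If moreover $f/g$ is near $1$ and
$|f_s|\leq1$ initially, it gives cylindrical blowups and $g-f\leq C(T-t)$ at the neck. With
reflection symmetry, this improves to $g-f\leq C(T-t)^{3/2+\delta}$ for small $\delta$. Their
linearization predicts the exponent $5/2$.

Johar \cite{Jo} extended the Type-I bound to diagonal data with $f_1\leq f_2\leq f_3<2f_1$ and
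nonnegative scalar curvature. Di Giovanni \cite{DG} and Appleton \cite{Ap} studied biaxial flows
with a singular orbit, where Type-II singularities occur. There is also a general theory of
cylindrical singularities, see \cite{FL,BL} and the references there, in which the presence of a
cylindrical tangent flow is a hypothesis.

Here we prove the conjecture, with the predicted rate and with no conditions on the data. We also
allow metrics that are not diagonal. Call a smooth metric on $\mc S^1\times\SU$ \emph{invariant} if
it is preserved by left multiplication on the second factor. Following the normal geodesic through a
chosen point, one writes such a metric on the universal cover as
\begin{equation}\label{ansatz}
G=\ds^2+h_{ij}(s)\,\omega^i\otimes\omega^j,\qquad h=r^2e^{2x},
\end{equation}
with $x$ symmetric and trace-free. Thus $r$ is the volume radius of an orbit, and $|x|$ is its
eccentricity. For a flow with singular time $T$, put $\tau=-\log(T-t)$ and $\sigma=s/\sqrt{T-t}$.

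\begin{main}
Let $G(t)$, $0\leq t<T$, be the maximal Ricci flow from any invariant metric. Then $T<\infty$, the
limit $r(\cdot,T)$ exists, and the curvature blows up exactly over the set
$\Sigma=\{\xi\in\mc S^1:r(\xi,T)=0\}$. The following hold, with constants depending on the solution,
and with $t$ near $T$ wherever $\tau$ appears.
\medskip

\noindent\textsc{(i)} The singularity is Type-I, with $|\Rm|\leq Cr^{-2}$ and
\[
4(T-t)(1-C/\tau)\leq\min r(\cdot,t)^2\leq4(T-t).
\]
The diameter is bounded.
\medskip

\noindent\textsc{(ii)} At every point of space-time, and for every $i\geq0$,
\begin{equation}\label{sharp}
|\partial_s^ix|\leq C_i\,r^{4-i}.
\end{equation}
In particular, the Weyl tensor is $O(r^2)$. At each $\xi_0\in\Sigma$, the Type-I blowups converge
to the round shrinking cylinder. If $s$ is measured from $\xi_0$, there is a constant matrix $Y$
such that for all $\sigma$,
\begin{equation}\label{profile}
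1-\frac C\tau\leq\frac r{2\sqrt{T-t}}\leq1+C\,\frac{1+\sigma^2}\tau,\qquad
\Big|\frac x{r^4}-Y\Big|\leq C\,\frac{1+\sigma^4}\tau.
\end{equation}

\noindent\textsc{(iii)} The rate is optimal. If $G(0)$ is diagonal with $f_1\leq f_2$ and
$f_1\not\equiv f_2$, then
\[
cr^5\leq f_2-f_1\leq Cr^5\qquad\text{on }\mc S^1\times[T/2,T),
\]
with $c>0$. At each $\xi_0\in\Sigma$, the quantity $(T-t)^{-5/2}(f_2-f_1)$ converges to a positive
constant, uniformly for bounded $\sigma$.
\medskip

\noindent\textsc{(iv)} For a $C^\infty$-open and dense set of invariant initial metrics, $\Sigma$ is
finite. For all others, $\Sigma=\mc S^1$. The same is true within the diagonal class and within the
biaxial class.
\end{main}

By part \textsc{(ii)}, the curvature differences that are bounded in \cite{IKS} by $C(T-t)^{-1/2}$
at the neck are in fact $O(T-t)$. Part \textsc{(iv)} shows that the open sets of globally collapsing
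solutions anticipated in \cite[Section~4]{IKS} do not exist. Product metrics do collapse globally. We
do not know whether every globally collapsing solution is locally homogeneous.

Section~\ref{Equations} records the equations, which are derived in Appendix~\ref{Derivation}.
Section~\ref{Control} gives scale-invariant bounds. These rest on a negative quartic term in the
evolution of the second fundamental form, familiar from work on abelian and nilpotent fibers
\cite{LS,Wo}. In Section~\ref{Singular} we prove, without hypotheses, a logarithmic estimate of the
kind introduced in \cite{AK04} and used in \cite{IKS}. The main new tool is a bounded supersolution,
built in Section~\ref{Sharper}, which yields both \eqref{sharp} and the diameter bound.
Section~\ref{Cylinder} completes parts \textsc{(ii)} and \textsc{(iii)}. Part \textsc{(iv)} is proved
in Sections~\ref{Necks} and \ref{Generic}, using an analytic continuation lemma from
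Appendix~\ref{Diamonds}.

\section{Ricci flow equations for invariant metrics}\label{Equations}

Fix a point over $\xi_0\in\mc S^1$ and use it at every time to write $G(t)$ in the form
\eqref{ansatz}. We call this the \emph{gauge based at $\xi_0$}. Set
\[
w=r^2,\quad k=e^{2x},\quad L=\tfrac12h^{-1}h_s,\quad H=\tr L=3r_s/r,\quad |L|^2=\tr L^2.
\]
Let $\Delta=\partial_s^2+H\partial_s$, and let $\widehat\Rc$ and $\hat R$ be the Ricci tensor and
scalar curvature of $(\SU,k)$. By Appendix~\ref{Derivation},
\begin{equation}\label{flow}
\Box h=-h_sh^{-1}h_s-2\widehat\Rc,\qquad
\Box:=D_t-\Delta,\qquad D_t:=\partial_t+I\partial_s-[\Omega,\,\cdot\,],
\end{equation}
where
\begin{equation}\label{nonlocal}
I=\int_0^s(H_s+|L|^2)\,\ds,\qquad\Omega=\int_0^sw^{-1}B(x)x_s\,\ds .
\end{equation}
Here $\Omega$ is skew, and $B$ is real analytic with $B(0)=0$. On invariant functions, $D_t$ is the
time derivative at a fixed point of the manifold, and $\Box$ is the heat operator of $G(t)$. Note that
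\begin{equation}\label{commute}
D_t\partial_s=\partial_sD_t-(H_s+|L|^2)\partial_s+[\Omega_s,\,\cdot\,].
\end{equation}
Separating the determinant in \eqref{flow} gives
\begin{equation}\label{wk}
\Box\log w=-\frac{2\hat R}{3w},\qquad
\Box k=-k_sk^{-1}k_s-\frac2w\Big(\widehat\Rc-\frac{\hat R}3k\Big).
\end{equation}

If $k$ has eigenvalues $k_1,k_2,k_3$, so that $k_1k_2k_3=1$, its principal Ricci curvatures are
$\nu_1=2\big(k_1^2-(k_2-k_3)^2\big)$ and cyclic permutations. In particular,
\begin{equation}\label{nu}
\nu_2-\nu_1=4(k_2-k_1)(k_1+k_2-k_3).
\end{equation}
Hence the equation for $k$ has the form
\begin{equation}\label{xeq}
\Box x=\Gamma(x)(x_s,x_s)-w^{-1}Z(x),\qquad Z(x)=8x+O(|x|^2),
\end{equation}
with $\Gamma$ and $Z$ real analytic. Define
\[
E=\tr k-3,\qquad S=\sum_{\rm cyclic}k_1(k_1-k_2)(k_1-k_3).
\]
Both are positive for $x\neq0$, the second by Schur's inequality. Near $x=0$ one has
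$E=2|x|^2+O(|x|^3)$ and $S=3E+O(|x|^3)$. Expanding shows that $\sum k_i\nu_i=6+2S$ and
$\hat R\tr k=18-2S$. Thus $\hat R=6-3\ve_0$ with $0\leq\ve_0=O(|x|^2)$. Taking matrix traces in
\eqref{flow} and \eqref{wk}, we get
\begin{equation}\label{traces}
\Box\tr h\leq-12,\qquad\Box E\leq-\frac{16S}{3w}.
\end{equation}

\section{Controlling the geometry at the scale of the orbits}\label{Control}

Positive constants $c,C$ may change from line to line. In Lemmas~\ref{C0}--\ref{C2} they can be
taken uniform over a $C^2$ neighborhood of the initial metric.

\subsection{Size and shape}

\begin{lemma}\label{C0}
One has $T<\infty$, $r\leq C$, and $|x|\leq C$.
\end{lemma}

\begin{proof}
By \eqref{traces}, both $12t+\max\tr h$ and $\max E$ are nonincreasing.
\end{proof}

It follows that $E$, $S$, and $|x|^2$ are comparable along the flow.

\subsection{First derivatives}

\begin{lemma}\label{C1}
One has $|L|\leq C/r$. In particular, $|r_s|\leq C$.
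\end{lemma}

\begin{proof}
Let $V=\frac12h^{-1}D_th=L_s+HL-h^{-1}\widehat\Rc$. By \eqref{commute},
\begin{align*}
D_tL&=V_s+2[L,V]-(H_s+|L|^2)L+\tfrac12h^{-1}[\Omega_s,h]\\
&=\Delta L+2[L,V]-|L|^2L-(h^{-1}\widehat\Rc)_s+\tfrac12h^{-1}[\Omega_s,h].
\end{align*}
The last two terms are $O(|L|/w)$ by Lemma~\ref{C0}. Also $\tr(L[L,V])=0$, and $L_s$ is self-adjoint
with respect to $h$. So
\begin{equation}\label{Leq}
\Box|L|^2\leq-2|L_s|^2-2|L|^4+C|L|^2/w.
\end{equation}
Since $|\partial_s|L|^2|\leq2|L||L_s|$, this gives
$\Box\log|L|^2\leq\frac12(\partial_s\log|L|^2)^2-2|L|^2+C/w$. At a positive spatial maximum of
$w|L|^2$ we have $(\partial_s\log|L|^2)^2=\frac49H^2\leq\frac43|L|^2$, and hence
\[
\Box\log(w|L|^2)\leq-\tfrac43|L|^2+C/w.
\]
The right side is negative when $w|L|^2$ is large.
\end{proof}

\begin{corollary}\label{delta}
There is $\delta>0$ such that $|x|\leq Cr^\delta$.
\end{corollary}

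\begin{proof}
We have $\Box E\leq-cE/w$, while
$\Box w^\delta=-\delta(\frac23\hat R+4\delta r_s^2)w^{\delta-1}\geq-cw^{\delta-1}$ for small
$\delta$. The maximum principle gives $E\leq Cw^\delta$.
\end{proof}

\subsection{Higher derivatives}

\begin{lemma}\label{C2}
One has $|\Rm|\leq C/w$, and consequently $|D_tw|\leq C$.
\end{lemma}

\begin{proof}
The Gauss, Codazzi, and Riccati equations give $|\Rm|\leq C(|L_s|+w^{-1})$. Where $\Rm\neq0$, one
has $\Box|\Rm|\leq C|\Rm|^2$. By \eqref{Leq}, if $A$ is large, then $K=|\Rm|+A|L|^2$ satisfies
$\Box K\leq-\frac12K^2+Cw^{-2}$ there. At a large spatial maximum of $wK$ we have $\Rm\neq0$ and
$(\partial_s\log K)^2\leq C/w$. Thus $\Box\log(wK)\leq-K/2+C/w<0$.
\end{proof}

So $w$ converges uniformly as $t\nearrow T$, the set $\Sigma$ is closed, and curvature is locally
bounded away from $\Sigma$. Maximality of $T$ forces $\Sigma\neq\emptyset$.

For $t_0\geq T/2$, the \emph{box} at $(\xi_0,t_0)$ is
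$\mc P=\{|s|\leq cr_0,\ t_0-cr_0^2\leq t\leq t_0\}$, in the gauge based at $\xi_0$, where
$r_0=r(\xi_0,t_0)$. We fix $c$ so small that $r_0/2\leq r\leq2r_0$ on $\mc P$.

\begin{lemma}\label{higher}
One has $|\partial_s^iL|\leq C_ir^{-1-i}$. If $|x|\leq Cr^\gamma$ everywhere, then
$|\partial_s^ix|\leq C_ir^{\gamma-i}$.
\end{lemma}

\begin{proof}
For $t\leq T/2$ this is compactness. For later times, Shi's local estimates \cite{Shi} give
$|\nabla^i\Rm|\leq C_ir^{-2-i}$. The first claim follows by differentiating
$L_s+L^2=-\Rm(\cdot,\partial_s)\partial_s$. Now rescale a box to unit size. There \eqref{xeq} is a
homogeneous linear system $x_t=x_{ss}+A_1x_s+A_0x$, whose coefficients are bounded with all their
$s$-derivatives. Interior estimates give the second claim.
\end{proof}

\section{Analysis of the singularity}\label{Singular}

After scaling, assume $T\leq e^{-1}$, so that $\tau\geq1$. We use the notation
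\[
\theta=T-t,\quad u=\frac r{2\sqrt\theta},\quad p=r_s,\quad q=rr_{ss},\quad
\lambda=1+\log\frac{\sup r}r,
\]
the supremum being over space-time. Any positive power of $r$ is $O(\lambda^{-2})$.

Write $w|L|^2=3p^2+\ve_1$. By \eqref{wk} and \eqref{commute},
\[
D_tr=r_{ss}+\frac{2p^2-2+\ve_0}r,\qquad
D_t\partial_s=\partial_sD_t-\frac{3q+\ve_1}w\partial_s
\]
on scalars. By Corollary~\ref{delta} and Lemma~\ref{higher}, $\ve_0$, $\ve_1$, and their
$r\partial_s$-derivatives are $O(r^\delta)$. Differentiating, we obtain
\begin{align}
D_tw&=-4+2q+4p^2+2\ve_0,\label{weq}\\
D_tp&=p_{ss}+\frac prp_s+\frac{2(1-p^2)p+O(r^\delta)}w,\label{peq}\\
D_tq&=q_{ss}-\frac prq_s-\frac{2q^2+4p^2q+4p^2(1-p^2)+O(r^\delta)}w.\label{qeq}
\end{align}

\begin{lemma}\label{pinch}
One has $q\leq C/\lambda$.
\end{lemma}

\begin{proof}
Let $\mc D_\pm=w(D_t-\partial_s^2\pm\frac pr\partial_s)$. Both $\mc D_\pm\log r$ and
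$w(\partial_s\log r)^2$ are bounded. Hence $|\mc D_\pm r^\gamma|\leq C\gamma r^\gamma$ for
$0<\gamma\leq1$, and $|\mc D_\pm\lambda^{-1}|\leq C\lambda^{-2}$.

Take $\gamma\leq\delta$ small and then $A$ large. At a first point where $|p|=1+Ar^\gamma$,
equation \eqref{peq} would give
\[
0\leq\mc D_-(|p|-Ar^\gamma)\leq-4Ar^\gamma+Cr^\delta+C\gamma Ar^\gamma<0.
\]
Therefore $p^2\leq1+C\lambda^{-2}$. Next take $A'$ large. At a first point where $q=A'/\lambda$,
equation \eqref{qeq} would give
\[
0\leq\mc D_+(q-A'/\lambda)\leq(-2A'^2+C+CA')\lambda^{-2}<0.\qedhere
\]
\end{proof}

\begin{lemma}\label{minimum}
The function $\check w=\min w(\cdot,t)$ satisfies $4\theta(1-C/\tau)\leq\check w\leq4\theta$. In
particular, $u\geq c$, $\lambda\leq C\tau$, and $|\Rm|\leq C/\theta$.
\end{lemma}

\begin{proof}
At a spatial minimum, $p=0$ and $0\leq q\leq C/\lambda$. So \eqref{weq} gives
$-4\leq\check w'\leq-4+C/\lambda$ for almost every $t$. Since $\check w(T)=0$, the first inequality
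gives $\check w\leq4\theta$. Then $\lambda\geq c\tau$ at the minimum, and the second gives the lower
bound.
\end{proof}

\begin{lemma}\label{gradient}
One has $p^2\leq C\lambda^{-1}\big(|\log u|+\tau^{-1}\big)$.
\end{lemma}

\begin{proof}
From a point where $p\neq0$, move in the direction of decreasing $r$ to the first critical point.
Along the way $\lambda$ increases, and $d(p^2)/d\log r=2q\leq C/\lambda$. So
$p^2\leq C\lambda^{-1}\log(w/\check w)$ at the starting point. Apply Lemma~\ref{minimum}.
\end{proof}

\section{Optimal estimates}\label{Sharper}

To leading order, $x$ solves $\Box x=-8x/w$. The function $r^4$ solves this equation up to a
potential of size $p^2/w$. The next lemma shows that such a potential costs only a bounded factor.

\begin{lemma}\label{barrier}
For each $K\geq1$ there is a bounded smooth invariant function $\Psi$ such that
\[
\Box\Psi-K\Psi_s^2\geq K\,\frac{p^2+\lambda^{-2}}w .
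\]
\end{lemma}

\begin{proof}
We take
\[
\Psi=(1-u^{-1})^2-A\lambda^{-1}+A't,
\]
which is bounded because $u\geq c$. By \eqref{wk}, $w\Box\log u=2u^2-2+\ve_0$ and
$w\Box\lambda=2-\ve_0$. As a function of $\log u$, the first term of $\Psi$ has bounded first and
second derivatives. Using $(u-1)^2/u\geq(\log u)^2$, we find
\begin{align*}
w\Box(1-u^{-1})^2&=\frac{4(u-1)^2(u+1)}{u^2}+O(p^2+\ve_0)\geq4(\log u)^2-C(p^2+\lambda^{-2}),\\
w\Box(-\lambda^{-1})&=(2-\ve_0)\lambda^{-2}+2p^2\lambda^{-3}.
\end{align*}
Moreover $w\Psi_s^2\leq Cp^2+CA^2\lambda^{-4}$. Hence
\begin{multline*}
w(\Box\Psi-K\Psi_s^2)-K(p^2+\lambda^{-2})\\
\geq\big\{4(\log u)^2-CK(p^2+\lambda^{-2})\big\}
+A\lambda^{-2}\big(2-\ve_0-CKA\lambda^{-2}\big)+A'w.
\end{multline*}
By Lemmas~\ref{minimum} and \ref{gradient}, $p^2\leq C\lambda^{-1}|\log u|+C\lambda^{-2}$. So the
expression in braces is at least $-C_K\lambda^{-2}$. Choose $A=C_K$. Then the right side is
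nonnegative wherever $r$ is sufficiently small. A large $A'$ makes it nonnegative elsewhere.
\end{proof}

\begin{lemma}\label{optimal}
Estimate \eqref{sharp} holds, and the Weyl tensor is $O(r^2)$.
\end{lemma}

\begin{proof}
By \eqref{traces} and Corollary~\ref{delta}, $w\Box E\leq(-16+C_0\lambda^{-2})E$ for some $C_0$.
Take $K\geq\max\{128,C_0\}$ and $Q=w^4e^\Psi$. Since $\hat R\leq6$,
\[
\frac{\Box Q}Q=-\frac{8\hat R}{3w}+\Box\Psi-\Big(\frac{8p}r+\Psi_s\Big)^2
\geq\frac{-16-128p^2}w+\Box\Psi-2\Psi_s^2\geq\frac{-16+C_0\lambda^{-2}}w.
\]
The maximum principle gives $E\leq CQ\leq Cr^8$, and Lemma~\ref{higher} gives \eqref{sharp}. It
follows that the curvature of $G$ differs by $O(r^2)$ from that of the conformally flat metric
$\ds^2+r^2\sum\omega^i\otimes\omega^i$.
\end{proof}

\begin{lemma}\label{diameter}
The length $\ell(t)$ of the circle of orbits is nondecreasing and bounded. Hence the diameter is
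bounded.
\end{lemma}

\begin{proof}
The measure $\ds$ evolves at the rate $H_s+|L|^2$, so $\ell'=\int|L|^2\,\ds\geq0$. Integration by
parts around the circle gives
\[
\frac d{dt}\int e^{-\Psi}\ds=\int e^{-\Psi}\big(|L|^2-\Box\Psi-\Psi_s^2\big)\,\ds .
\]
As $w|L|^2\leq3p^2+C\lambda^{-2}$, this is nonpositive if $K$ is large. Finally, $\Psi$ is bounded,
and so are the diameters of the orbits.
\end{proof}

This completes part \textsc{(i)}. The lower bound in part \textsc{(iii)} is another comparison.

\begin{lemma}\label{lower}
If $G(0)$ is diagonal with $f_1\leq f_2$ and $f_1\not\equiv f_2$, then $\log(f_2/f_1)\geq cr^4$ for
$t\geq T/2$.
\end{lemma}

\begin{proof}
The solution stays diagonal, and $\Omega=0$. By \eqref{wk}, \eqref{nu}, and \eqref{sharp}, the
function $\chi=\log(f_2/f_1)$ satisfies
\[
\Box\chi=-\frac{\nu_2-\nu_1}w=-\frac{8+O(|x|)}w\chi=\Big(-\frac8w+O(1)\Big)\chi .
\]
The strong maximum principle makes $\chi$ positive for $t>0$. On the other hand,
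$\Box w^2=-(\frac43\hat R+16p^2)w\leq(-8/w+C)w^2$. So $ce^{-Ct}w^2$ is a subsolution lying below
$\chi$ at $t=T/2$, if $C$ is large and $c$ is small.
\end{proof}

\section{Asymptotics at a singular orbit}\label{Cylinder}

Applying the interior gradient estimate to \eqref{peq} on the box $\mc P$ at any point, we get
\begin{equation}\label{interior}
|q|\leq C\sup_{\mc P}|p|+Cr^\delta.
\end{equation}
Where $u$ is bounded, the right side tends to $0$ as $t\nearrow T$, by Lemma~\ref{gradient}. Since
$\theta\Rc(\partial_s,\partial_s)=-(3q+\ve_1)/4u^2$, with bounded numerator, we conclude that
\begin{equation}\label{axial}
\theta\max|\Rc(\partial_s,\partial_s)|\longrightarrow0.
\end{equation}
Write $\js=(1+\sigma^2)^{1/2}$.

\begin{lemma}\label{neck}
In the gauge based at any $\xi_0\in\Sigma$, with $C$ independent of $\xi_0$,
\[
-C/\tau\leq u-1\leq C\js^2/\tau,\qquad|p|\leq C\js/\tau.
\]
\end{lemma}

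\begin{proof}
On $\Sigma$ we have $c\leq u\leq C$, by Lemmas~\ref{C2} and \ref{minimum}. Let $m(\tau)$ be the
supremum of $|\log u|$ over $\Sigma$ and all rescaled times $\tau'\geq\tau$. Let $\bar p$ be the
supremum of $|p|$ on the box at $(\xi_0,t)$. On that box, $\lambda\geq c\tau$ and
$|\log u|\leq m(\tau-\tau_1)+C\bar p$ for a fixed $\tau_1$. Lemma~\ref{gradient} gives
\[
\bar p^2\leq C\tau^{-1}\big(m(\tau-\tau_1)+\bar p+\tau^{-1}\big).
\]
So $\bar p\leq\ve\,m(\tau-\tau_1)+C_\ve/\tau$ for each $\ve>0$. By \eqref{weq} and
\eqref{interior}, $|D_tw+4|\leq C\bar p+C/\tau$ at $\xi_0$. Integrating up to $T$ and choosing
$\ve$ small, we get $m(\tau)\leq\frac12m(\tau-\tau_1)+C/\tau$. Therefore $m\leq C/\tau$, and
$|u-1|+|p|\leq C/\tau$ at $\sigma=0$.

For $|\sigma|\leq\tau$ we have $r\leq C\tau\sqrt\theta$, so $\lambda\geq c\tau$ and
$u_{\sigma\sigma}=q/4u\leq C/\tau$. Two integrations bound $u$ from above, and then
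Lemma~\ref{gradient} bounds $p$. For $|\sigma|\geq\tau$ both bounds follow from $|p|\leq C$. The
lower bound for $u$ is Lemma~\ref{minimum}.
\end{proof}

By Lemmas~\ref{higher}, \ref{optimal}, and \ref{neck}, Type-I blowups at $\xi_0$ converge smoothly
to the round shrinking cylinder. In particular, curvature blows up at $\xi_0$.

\begin{lemma}\label{limit}
In the same gauge, $y=x/r^4$ satisfies $|y-Y|\leq C\js^4/\tau$ for a constant matrix $Y$.
\end{lemma}

\begin{proof}
By \eqref{sharp}, $y$ and $y_\sigma$ are bounded and $|\Omega|\leq C|s|$. Equations \eqref{wk} and
\eqref{xeq} give $\Box y=8py_s/r+16p^2y/w+O(1)$. Put
\begin{equation}\label{drift}
b=H-I=H(0,t)-\int_0^s|L|^2\,\ds.
\end{equation}
By Lemma~\ref{neck}, $\sqrt\theta\,(|b|+|p|/r)\leq C\js^3/\tau$. So in the variables
$(\sigma,\tau)$,
\[
y_\tau=y_{\sigma\sigma}-\frac\sigma2y_\sigma+\phi,\qquad
|\phi|\leq C\js^3\big(\tau^{-1}|y_\sigma|+\tau^{-2}\big).
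\]
Let $P_a$ be the semigroup generated by $\partial_\sigma^2-\frac\sigma2\partial_\sigma$. Mehler's
formula shows that $|\partial_\sigma P_ag|\leq C(e^a-1)^{-1/2}\js^3$ whenever $|g|\leq\js^3$. Since
$|\phi|\leq C\js^3/\tau$, Duhamel's formula yields $|y_\sigma|\leq C\js^3/\tau$. This in turn gives
$|\phi|\leq C\js^6/\tau^2$. Thus the mean of $y$ with respect to $e^{-\sigma^2/4}\mathrm d\sigma$
has derivative $O(\tau^{-2})$, and equals $Y+O(1/\tau)$ for some $Y$. The bound on $y_\sigma$
finishes the proof.
\end{proof}

In the situation of Lemma~\ref{lower}, we obtain
$\theta^{-5/2}(f_2-f_1)\to32(Y_{22}-Y_{11})>0$ for bounded $\sigma$. Parts \textsc{(ii)} and
\textsc{(iii)} are proved.

\section{The singular set}\label{Necks}

For scalar equations, finiteness of a singular set can be proved by counting zeros, as in
\cite{CM}. That method does not apply to our system, so we use analyticity in $s$. Fix
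$\xi_0\in\Sigma$ and the gauge based there. Put
\[
\theta_j=e^{-j},\qquad t_j=T-\theta_j,\qquad v_j=w(\cdot,t_j)-4\theta_j.
\]
For $z\in\mathbb C$, let $\|z\|=|\re z|+1.1\,|\im z|$, so that $|z|\leq\|z\|\leq2|z|$. Let
$D(a)=\{\|z\|<a\}$.

\subsection{Continuation to complex arclength}
With $b$ as in \eqref{drift}, the pair $U=(w,x)$ satisfies $U_t=U_{ss}+\mc N_0(U)+\mc N_1(U)$, where
\[
\mc N_0=\Big(-\frac23\hat R,\,-\frac{Z(x)}w\Big),\qquad
\mc N_1=bU_s+\Big(-\frac{w_s^2}w,\ \Gamma(x)(x_s,x_s)+[\Omega,x]\Big).
\]
These expressions make sense for holomorphic $U$ with $w\neq0$ and $x$ small, since $|L|^2$ stands
for $\tr L^2$.

\begin{lemma}\label{step}
\textsc{(a)} For each fixed $\Lambda$ and all large $j$, $U(\cdot,t_j)$ extends holomorphically to
$D(\Lambda\sqrt{\theta_j})$, and $|v_j|/\theta_j+|x|\to0$ uniformly there.

\textsc{(b)} There are $\Lambda_0,C$ with the following property. Suppose $j$ is large, $a\leq1$,
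$\Lambda:=a/\sqrt{\theta_j}\geq\Lambda_0$, and $U(\cdot,t_j)$ extends holomorphically to $D(a)$
with $|v_j|\leq\theta_j$ and $|x|\leq1/\Lambda$. Let $a'=(1-5\Lambda^{-1/20})a$. Then for
$t_j\leq t\leq t_{j+1}$, $U$ extends holomorphically to a neighborhood of $\overline{D(a')}$, where
\[
|w-4\theta-v_j|\leq C\Lambda^{-1.85}\theta_j,\qquad|x(\cdot,t_{j+1})|\leq1/(2\Lambda).
\]
Also $|I|\leq\theta_j^{-1/2}$ on $[-a',a']$ at these times.
\end{lemma}

\begin{proof}
Rescale parabolically and shift time so that $[t_j,t_{j+1}]$ becomes $[0,t_*]$, with
$t_*=1-e^{-1}$ and $\theta=1-t$.

For \textsc{(a)}, the function $W=(w-4\theta,x)$ tends to $0$ in $C^1$ on bounded $s$-intervals,
by Lemmas~\ref{optimal} and \ref{neck}, and $W=0$ solves its equation. Apply Lemma~\ref{continue}
with $a(t)=\Lambda t/t_*$.

For \textsc{(b)}, put $d=\Lambda^{19/20}$ and $\ve=\Lambda d^{-3}=\Lambda^{-1.85}$. Consider the
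bounds
\begin{equation}\label{regime}
c\leq|w|\leq C,\qquad|x|\leq C/\Lambda,\qquad|U_s|\leq C/d
\end{equation}
on a centered interval or diamond of size at most $\Lambda$. They imply $|b|\leq C\Lambda d^{-2}$
and $|\Omega|\leq C/d$, and so $|\mc N_1|\leq C\ve$. If two functions satisfying \eqref{regime}
differ by $\eta$ in $C^1$, then their $b$ and $\Omega$ differ by at most $C\Lambda\eta/d$. So their
$\mc N_1$ differ by at most $C\eta$.

We first check \eqref{regime} on the real interval $|s|\leq\Lambda-2d$. We know that $w\geq c$,
$|L|\leq C$, and $\Box|L|^2\leq C|L|^2$. At $t=0$, Cauchy's estimate gives $|L|\leq C/d$ for
$|s|\leq\Lambda-d$. By \eqref{drift},
\[
\Box\cosh s=-\cosh s-b\sinh s\geq-C\cosh s.
\]
Hence $|L|^2\leq Ce^{Ct}(d^{-2}+e^{d-\Lambda}\cosh s)$ for $|s|\leq\Lambda-d$. For
$|s|\leq\Lambda-2d$, it follows that $|L|\leq C/d$ and $|I|\leq C\Lambda d^{-2}\leq1$. Then
$|\partial_t\log w|\leq C$, so $w\leq C$. By \eqref{sharp}, $|x|\leq C\theta_j^2\leq C/\Lambda$.
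This proves \eqref{regime}.

Let $\bar U=(\bar w,\bar x)$ solve the \textsc{ode} $\bar U_t=\mc N_0(\bar U)$ with
$\bar U(\cdot,0)=U(\cdot,0)=(w_0,x_0)$ on $D(\Lambda)$. Since $|w_0-4|\leq1$, we have
$\re(w_0-4t)\geq4/e-1>0$, and
\[
\bar w=w_0-4t+O(\Lambda^{-2}),\qquad\bar x=(1-4t/w_0)^2x_0+O(\Lambda^{-2}).
\]
Here $|1-4t_*/w_0|\leq(4/e+1)/5<1/2$. On $D(\Lambda-d)$, Cauchy's estimate shows that $\bar U$
satisfies \eqref{regime} and $|\bar U_{ss}|\leq C\ve$. The difference $W=U-\bar U$ vanishes at
$t=0$ and solves
\[
W_t-W_{ss}=\bar U_{ss}+\mc N_0(\bar U+W)-\mc N_0(\bar U)+\mc N_1(\bar U+W).
\]
For real $|s|\leq\Lambda-2d$, we have $|W|\leq C$, and the right side is at most $C|W|+C\ve$ in
norm. Comparison with $Ce^{Ct}(\ve+e^{2d-\Lambda}\cosh s)$ gives $|W|\leq C\ve$ for
$|s|\leq\Lambda-3d$. The interior gradient estimate gives $|W_s|\leq C\ve$ for
$|s|\leq\Lambda-3d-1$. Since $\ve=o(1/\Lambda)$, Lemma~\ref{continue} applies with
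$a(t)\equiv\Lambda-4d$. Thus $W$ extends to $D(\Lambda-4d)$ with $|W|\leq C\ve$, and the claims
follow from the formulas for $\bar U$.
\end{proof}

We define radii $a_j=\Lambda_j\sqrt{\theta_j}$ inductively, starting with $\Lambda_j=\Lambda_0$ at
a large index. Let $a_{j+1}$ be the largest number not exceeding $a_j'$ such that
$|v_{j+1}|\leq\theta_{j+1}$ on $D(a_{j+1})$. Write $D_j=\overline{D(a_j)}$. Call $j+1$
\emph{saturated} if $a_{j+1}<a_j'$. In that case $|v_{j+1}|=\theta_{j+1}$ somewhere on
$\partial D_{j+1}$, and $\Lambda_{j+1}$ is large by part \textsc{(a)}. Otherwise
$\Lambda_{j+1}\geq\frac32\Lambda_j$, provided $\Lambda_0$ is large. As $\Lambda_{j+1}<2\Lambda_j$,
the hypotheses of part \textsc{(b)} persist. We conclude that $\Lambda_j\to\infty$ and
\begin{equation}\label{increments}
|v_j|\leq\theta_j\ \text{ on }D_j,\qquad
|v_{j+1}-v_j|\leq C\Lambda_j^{-1.85}\theta_j\ \text{ on }D_{j+1}.
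\end{equation}

\subsection{Unique continuation}

\begin{lemma}\label{isolated}
If $a_j\to0$, then $\xi_0$ is an isolated point of $\Sigma$.
\end{lemma}

\begin{proof}
Define $F=v_j$ on $D_j\setminus D_{j+1}$ and $F(0)=0$. Let
$M(\varrho)=\sup_{|z|\leq\varrho}|F|$. By \eqref{increments}, $|F|\leq\theta_j$ and
$|F-v_j|\leq\eta_j\theta_j$ on $D_j$, with $\eta_j\to0$.

Along a run of unsaturated indices, $\Lambda_j$ grows geometrically. So a late run reduces $a_j$ by
a factor of at most $2$. Hence there are infinitely many saturated indices. Considering the last one
up to $j$, we find for large $j$ that
\begin{equation}\label{twosided}
M(a_j/2)\leq\theta_j\leq M(2a_j).
\end{equation}
Given a small $\varrho$, let $j$ be the last index with $a_j\geq2\varrho$. Applying
\eqref{twosided} to $j+1$ gives
\begin{equation}\label{approx}
|F-v_j|\leq e\,\eta_jM(4\varrho)\qquad\text{for }|z|\leq\varrho.
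\end{equation}

We use a standard three-circles argument. Let $\alpha\in\{\frac12,\frac32,\dots\}$. If $f$ is
holomorphic and $m_n=\sup_{|z|\leq100^{-n}}|f|$, then
$m_n\leq\frac14(100^\alpha m_{n+1}+100^{-\alpha}m_{n-1})$. To see this, estimate Taylor
coefficients of degree below $\alpha$ on the smallest circle, and the others on the largest. Put
$M_n=M(100^{-n})$ and $N_n=100^{\alpha n}M_n$. Then \eqref{approx} yields
\begin{equation}\label{three}
N_n\leq\tfrac14(N_{n+1}+N_{n-1})+100^{3\alpha}\delta_nN_{n-2},
\end{equation}
where $\delta_n\searrow0$ is independent of $\alpha$. If $100^{3\alpha}\delta_n\leq\frac14$ and
$N_n\geq\max\{N_{n-1},N_{n-2}\}$, then $N_{n+1}\geq2N_n$, and this repeats at all later indices. So
one of the following holds:
\begin{itemize}
\item[($A_\alpha$)] $N_n$ is eventually increasing;
\item[($B_\alpha$)] $N_n\leq\max\{N_{n-1},N_{n-2}\}$ whenever $100^{3\alpha}\delta_n\leq\frac14$.
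\end{itemize}

\emph{Step 1: if some $(A_\alpha)$ holds, then $\xi_0$ is isolated.} Take the least such
$\alpha=m+\frac12$. By $(A_\alpha)$ and \eqref{approx}, every subsequence of $F(100^{-n}z)/M_n$
subconverges locally uniformly to a polynomial $f$ of degree at most $m$, with
$\sup_{|z|\leq1}|f|=1$. If $m\geq1$, then $(B_{\alpha-1})$ and $(A_\alpha)$ give
$M_{n+i}\leq C\,100^{-(m-1/2)i}M_n$, so $f$ vanishes to order $m$ at $0$. In all cases
$|f|=|z|^m$. Therefore $|F(z)|\geq cM(4|z|)$ for small $z\neq0$. Also $a_j^\alpha\leq C\theta_j$,
by $(A_\alpha)$ and \eqref{twosided}.

Suppose $\xi\in\Sigma\setminus\{\xi_0\}$ is near $\xi_0$, with coordinate $s_j$ at time $t_j$. By
\eqref{axial}, $s_{j+1}/s_j\to1$ uniformly in $\xi$. Since $a_j$ decays exponentially, there is a
last $j$ with $|s_j|\leq a_j$. This $j$ tends to infinity as $\xi\to\xi_0$, and
$|s_j|\geq a_{j+1}/2$. Hence
\[
\theta_{j+1}\leq M(4|s_j|)\leq C|F(s_j)|\leq C\big(|v_j(s_j)|+\eta_j\theta_j\big).
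\]
The right side is $o(\theta_j)$, by Lemma~\ref{neck} at $\xi$. So $\xi$ cannot be arbitrarily near
$\xi_0$.

It remains to derive a contradiction if every $(A_\alpha)$ fails. Put $\rho_j=-\log a_j$.

\emph{Step 2: in that case, $\rho_j\leq C\log j$.} By $(B_\alpha)$,
$M(\varrho)=O(\varrho^\alpha)$ for all $\alpha$. So $\rho_j=o(j)$ by \eqref{twosided}, and
$\Lambda_j=e^{j/2-o(j)}$. For large $j$, \eqref{increments} gives
\begin{equation}\label{jump}
|v_{j+1}-v_j|\leq e^{-1.9j}\qquad\text{on }D_{j+1}.
\end{equation}
Thus we may take $\eta_j=C\theta_j^{0.9}$. By \eqref{twosided} and \eqref{approx}, inequality
\eqref{three} then holds for large $n$ with $\delta_n=M_{n-2}^{1/2}$. Given $n$, use $(B_\alpha)$
for this choice of $\delta_n$ and the largest $\alpha$ with $100^{3\alpha}\delta_n\leq\frac14$. It
gives $M_n\leq100^{-\alpha}M_{n-2}\leq CM_{n-2}^{7/6}$. So $-\log M_n\geq e^{cn}$ for large $n$,
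and \eqref{twosided} gives the claim.

\emph{Step 3: a contradiction.} Let $\Theta(\zeta)=-\log\|e^{-\zeta}\|$. Then $\Theta-\re\zeta$ is
a $1.1$-Lipschitz function of $\im\zeta$. Since
\[
\max_{0\leq\varphi\leq\pi/2}e^{1.1\varphi}\cos\varphi=\frac{e^{1.1\arctan1.1}}{\sqrt{2.21}}<1.69,
\]
we can fix a large integer $\kappa$ such that
\begin{equation}\label{sector}
\cos\kappa\varphi\leq1.7\,(\cos\varphi-1.1|\sin\varphi|)^\kappa
\qquad\text{for }|\varphi|\leq\pi/2\kappa.
\end{equation}
As $\rho_j\to\infty$, there are arbitrarily large $j_1$ with
$\rho_{j_1+1}-\rho_{j_1}\geq j_1^{-2}$. The constants $c,C$ below do not depend on $j_1$. Put
$\beta_j=\rho_j-\rho_{j_1}$. By Step~2, some $J>j_1$ maximizes $\beta_j^\kappa/j$ over $j\geq j_1$.
Then $\beta_J\geq J^{-2}$ and
\[
\rho_J-\rho_{J-1}\geq\beta_J/(\kappa J)\geq1/(\kappa J^3).
\]
At an unsaturated index this difference is exponentially small, so $J$ is saturated. Choose
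$\zeta_1$ with $\Theta(\zeta_1)=\rho_J$ and $|v_J(e^{-\zeta_1})|=e^{-J}$. Let
\[
\zeta_0=\zeta_1-\beta_J,\qquad\mc T=\Big\{|\arg(\zeta-\zeta_0)|\leq\frac\pi{2\kappa}\Big\},\qquad
P(\zeta)=1.1\,J\Big(\frac{\zeta-\zeta_0}{\beta_J}\Big)^\kappa.
\]
We have $\Theta(\zeta_0)=\rho_{j_1}$. Along the ray of angle $\varphi$ from $\zeta_0$, $\Theta$
increases at rate at least $\cos\varphi-1.1|\sin\varphi|$. So the arcs
$\gamma_j=\mc T\cap\{\Theta=\rho_j\}$, $j>j_1$, cut $\mc T$ into Lipschitz regions
$\mc T_j=\mc T\cap\{\rho_j\leq\Theta\leq\rho_{j+1}\}$ of perimeter at most $Cj$. On the sides of
$\mc T$, $\re P=0$. On $\gamma_j$, by \eqref{sector} and the choice of $J$,
\begin{equation}\label{weight}
\re P\leq1.87\,J(\beta_j/\beta_J)^\kappa\leq1.87\,j.
\end{equation}

Define $\Phi=e^{P(\zeta)}v_j(e^{-\zeta})$ on $\mc T_j$, except that on $\mc T_J$ we use $v_{J-1}$.
Then $\Phi$ is holomorphic across $\gamma_J$, and $|\Phi(\zeta_1)|\geq\frac12e^{J/10}$. By
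\eqref{jump} and \eqref{weight}, its jump across any other $\gamma_j$ is at most $Ce^{-0.03j}$.
Where $\mc T_j$ meets the sides of $\mc T$, $|\Phi|\leq Ce^{-j}$. Since
$\rho_{j+1}-\rho_j\geq\Lambda_j^{-1/20}\geq e^{-j/40}$, all these curves are at distance at least
$ce^{-J/40}$ from $\zeta_1$.

Add the Cauchy integrals of $\Phi/(\zeta-\zeta_1)$ around the regions $\mc T_j$, $j_1\leq j<n$,
treating $\mc T_{J-1}\cup\mc T_J$ as one region. The contribution of $\gamma_n$ tends to $0$ as
$n\to\infty$, by Step~2 and the first inequality in \eqref{weight}. We obtain
\[
\tfrac12e^{J/10}\leq Ce^{J/40}\sum_jj\,e^{-0.03j},
\]
which is false when $j_1$ is large.
\end{proof}

\begin{corollary}\label{dichotomy}
Either $\Sigma$ is finite, or $\Sigma=\mc S^1$ and $|w-4\theta|\leq C\theta^{3/2}$ everywhere.
\end{corollary}

\begin{proof}
Let $\xi_0$ be an accumulation point of $\Sigma$. By Lemma~\ref{isolated},
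$a_j\searrow a_\infty>0$. Summing \eqref{increments} gives $|v_j|\leq C\theta_j^{1.9}$ on
$D(a_\infty)$. So $|w-4\theta|\leq C\theta^{3/2}$ for $|s|<a_\infty$, by Lemma~\ref{step}. A fixed
orbit moves with velocity $I$, hence by at most $\sqrt{\theta_j}$ during $[t_j,t_{j+1}]$ while it is
in this interval. Thus a fixed neighborhood of $\xi_0$ stays in the interval and lies in $\Sigma$.
The set of accumulation points is therefore open and closed, and compactness finishes the proof.
\end{proof}

\section{Generic initial data give local singularities}\label{Generic}

Let $\mathfrak M$ be the space of invariant, diagonal, or biaxial metrics. In each case it consists
of all metrics preserved by a compact group. For the last two classes, one adds right
multiplication by the quaternion group or by the normalizer of a circle subgroup. Let
$\mc C\subset\mathfrak M$ be the set of data with $\Sigma=\mc S^1$. By Corollary~\ref{dichotomy},
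$\mc C=\bigcup_{N\in\mathbb N}\mc C_N$, where $\mc C_N$ is defined by
$|w-4\theta|\leq N\theta^{3/2}$ on all of space-time. Part \textsc{(iv)} follows from Baire's theorem
and the next two lemmas.

\begin{lemma}
The time $T$ is continuous on $\mathfrak M$, and the sets $\mc C$ and $\mc C_N$ are closed.
\end{lemma}

\begin{proof}
Solutions depend continuously on their data on compact subintervals of $[0,T)$, so $T$ is lower
semicontinuous. For the other direction we use the lower bound on scalar curvature, as in \cite{IKS}.
We have $R=\hat R/w-2H_s-H^2-|L|^2$. So at a minimum of $w$,
\[
D_tw=\tfrac23(wH_s-\hat R)\leq-\tfrac13(\hat R+wR).
\]
By Corollary~\ref{delta}, $\check w'\leq-1$ once $\check w$ is below a locally uniform threshold.
From then on $T\leq t+\check w(t)$, which gives upper semicontinuity. The locally uniform bound
$|D_tw|\leq C$ now makes $\max w(\cdot,T)$ continuous on $\mathfrak M$. The claims follow.
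\end{proof}

\begin{lemma}
Each $\mc C_N$ has empty interior.
\end{lemma}

\begin{proof}
Let $G(0)\in\mc C_N$ and $\hat G=G-\ds^2$. Interpolating $|u-1|\leq C\theta^{1/2}$ with
Lemma~\ref{higher} and using \eqref{sharp}, we get
$\theta^{(1+i)/2}|\partial_s^iL|\leq C_i\theta^{1/3}$. So, up to errors $O(\theta^{-2/3})$, the
curvature is that of a cylinder of radius $2\sqrt\theta$. Likewise
\begin{equation}\label{parallel}
|\nabla_t\hat G|+|\nabla^2\hat G|+\theta^{-1/2}|\nabla\hat G|\leq C\theta^{-2/3},
\end{equation}
where $\nabla_t$ is the time derivative in Uhlenbeck's moving frame. By Lemma~\ref{diameter},
$\psi_0=\cos(2\pi s/\ell)$ satisfies $|\Box\psi_0|\leq C\theta^{-2/3}$.

The metric $G+\eta$ solves Ricci--DeTurck flow with background $G(t)$ when
\begin{equation}\label{deturck}
\nabla_t\eta=\Delta\eta+2\Rm(\eta)+\mc Q,\qquad
|\mc Q|\leq C\big(|\eta||\nabla^2\eta|+|\nabla\eta|^2+|\Rm||\eta|^2\big),
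\end{equation}
the bound holding for small $|\eta|$; see \cite[Appendix~A]{BK}. Fix $t_*$ near $T$ and put
$\theta_*=T-t_*$. The constants below are independent of $t_*$.

For the linearized equation, the solution map from time $0$ to any later time has dense range in
$L^2$. This is because a solution of the adjoint equation that vanishes at one time vanishes
identically \cite{LM}. Parabolic smoothing makes the range dense in $C^3$, and averaging over the
symmetry group preserves this among symmetric tensors. So we can choose a symmetric $\eta_0$ whose
linear evolution at time $t_*$ is as close in $C^3$ to $\psi_0\hat G$ as we wish.

Let $\eta$ solve \eqref{deturck} with $\eta(0)=\ve\eta_0$, and put
$\bar\eta=\theta\eta/(\ve\theta_*)$. For small $\ve$, $\bar\eta(t_*)$ is within $1/10$ of
$\psi_0\hat G$ in $C^3$. Define $t_\ve=T-\theta_\ve$ by $\ve\theta_*=\theta_\ve^{4/3}$. Suppose
$t_*\leq t\leq t_\ve$ and $|\bar\eta|\leq3$ up to time $t$. Then $|\eta|\leq3\theta^{1/3}$ is small.
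So the solution continues, and parabolic estimates at scale $\sqrt\theta$ give
$\theta^{i/2}|\nabla^i\bar\eta|\leq C$ for $i\leq2$. Writing $\bar\eta^\top$ for the part tangent to
the orbits, we get
\[
(\nabla_t-\Delta)\bar\eta=-\frac{\bar\eta}\theta
+\frac{\langle\bar\eta,\hat G\rangle\hat G-\bar\eta^\top}{2\theta}+O(\theta^{-2/3}).
\]
The linear map on the right is symmetric and nonpositive, and it annihilates $\hat G$. Put
$\psi=\frac13\langle\bar\eta,\hat G\rangle$. With \eqref{parallel}, we find
\[
\Box|\bar\eta|\leq C\theta^{-2/3},\qquad|\Box(\psi-\psi_0)|\leq C\theta^{-2/3}.
\]
These errors are integrable. If $\theta_*$ is small, it follows that $|\bar\eta|\leq2$ and
$|\psi-\psi_0|\leq1/5$ on all of $[t_*,t_\ve]$.

At time $t_\ve$ we have $\eta=\theta_\ve^{1/3}\bar\eta$. So the squared radius $\tilde w$ of
$G+\eta$ satisfies
\[
\log\tilde w=\log4\theta_\ve+\theta_\ve^{1/3}\psi+O(\theta_\ve^{1/2}),
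\]
and $\osc\log\tilde w\geq\theta_\ve^{1/3}$ for small $\ve$. The Ricci flow from $G(0)+\ve\eta_0$
differs from $G+\eta$ by equivariant diffeomorphisms, so it has the same set of radii. Suppose its
data lay in $\mc C_N$, with singular time $\tilde T$. Since $\tilde T-t_\ve\to0$ as $\ve\to0$, we
would get $\tilde T-t_\ve\leq2\theta_\ve$, and then $\osc\log\tilde w\leq C\theta_\ve^{1/2}$. This is
impossible for small $\ve$.
\end{proof}

\appendix

\section{Invariant metrics}\label{Derivation}

Let $(F_i)$ be the left-invariant frame dual to $(\omega^i)$, with $[F_1,F_2]=2F_3$ and cyclically.
Each $\ad_X$ is then a skew matrix. Automorphisms of $\SU$ act by all rotations, so the curvature of
a left-invariant metric can be computed after diagonalizing it. Milnor's formulas \cite{Mi} give the
$\nu_i$ of Section~\ref{Equations}.

Let $c_t(s)$ be the unit-speed $G(t)$-geodesic that leaves the base point normally to its orbit, in
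the positive direction. It meets every orbit orthogonally. The map $(s,g)\mapsto g\cdot c_t(s)$ is an
equivariant covering, and it pulls $G(t)$ back to \eqref{ansatz}. Changing the base point translates
$s$ and conjugates $h$ by a rotation independent of $s$. So $r$, $\tr h$, $|L|$, and
$|\partial_s^ix|$ are functions on $\mc S^1$.

For left-invariant $X_1,X_2$, the Riccati, Codazzi, and Gauss equations give
\begin{gather*}
\Rc(\partial_s,\partial_s)=-H_s-|L|^2,\qquad
\Rc(\partial_s,X_1)=(\operatorname{div}L)(X_1)=\tr(L\ad_{X_1}),\\
\Rc(X_1,X_2)=\widehat\Rc(X_1,X_2)-h\big((L_s+HL)X_1,X_2\big).
\end{gather*}
The pulled-back metrics satisfy $\partial_tG=-2\Rc+\mc L_VG$, where $V=-I\partial_s+X(s,t)$ is an
invariant field vanishing at $s=0$, and $X$ is tangent to the orbits. The three components of this
equation are
\begin{gather*}
I_s=H_s+|L|^2,\qquad h(X_s,X_1)=\tr(k^{-1}k_s\ad_{X_1}),\\
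h_t=h_{ss}-h_sh^{-1}h_s+(H-I)h_s-2\widehat\Rc+[\ad_X,h].
\end{gather*}
With $\Omega=\ad_X$, these are \eqref{flow} and \eqref{nonlocal}. At $x=0$ the matrix $k^{-1}k_s$ is
symmetric, so $B(0)=0$.

\section{The heat equation on diamonds}\label{Diamonds}

It is known from control theory that the heat semigroup preserves holomorphy on diamonds; see
\cite{SW,ET}. We prove the version needed above.

Let $0\leq a\leq a'$ and $a'>0$. Suppose $|g|\leq1$ on $\mathbb R\cup D(a)$, with $g$ measurable on
$\mathbb R$ and holomorphic on $D(a)$. Then the entire function $e^{t\partial^2}g$ satisfies
\begin{equation}\label{heat}
|e^{t\partial^2}g|+\sqrt t\,|\partial_ze^{t\partial^2}g|\leq Ce^{C(a'-a)^2/t}\qquad\text{on }D(a').
\end{equation}
Indeed, given $z\in D(a')$, put $z'=az/a'$. In the heat kernel integral, replace $[-a,a]$ by the
broken line through $z'$. Every $\zeta$ on the new contour satisfies
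$1.1\,|\im(z'-\zeta)|\leq|\re(z'-\zeta)|$. Hence
$\re(z-\zeta)^2\geq c|z'-\zeta|^2-C(a'-a)^2$, which gives \eqref{heat}.

In the next lemma, $\mc F_t(W)$ is an expression built from $(s,W,W_s)$ by holomorphic functions,
continuous in $t$, and by integrals $\int_0^s$. It acts both on $C^1$ functions on
$(-a(t),a(t))$ and on holomorphic functions on $D(a(t))$, compatibly with restriction.

\begin{lemma}\label{continue}
For all $A,K\geq0$ there is $C_1$ with the following property. Let $t_*\leq1$ and $a(t)=a_0+At$,
$a_0\geq0$. Let $W$ be smooth on $\{|s|\leq a(t_*)+1\}\times[0,t_*]$, with
\[
|W|+|W_s|+|W_t-W_{ss}|\leq\ve,
\]
and with $a_0=0$ or $W(\cdot,0)=0$. Suppose $W_t-W_{ss}=\mc F_t(W)$ for $|s|<a(t)$. Suppose also, on
both the interval and the diamond, that $\|\mc F_t(0)\|_{C^0}\leq\ve$ and that $\mc F_t$ is
$K$-Lipschitz from the $C^1$ ball of radius $C_1\ve$ to $C^0$. Then $W(\cdot,t)$ extends
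holomorphically to $D(a(t))$, with $C^1$ norm at most $C_1\ve$.
\end{lemma}

\begin{proof}
Take a cutoff $\chi(s)$ equal to $1$ for $|s|\leq a(t_*)$ and to $0$ for $|s|\geq a(t_*)+1$. Let
$g=(\partial_t-\partial_s^2)(\chi W)$, so $|g|\leq C\ve$. For $V$ defined on the intervals or on the
diamonds, let $g_V$ equal $\mc F_t(V)$ there, and $g$ on the rest of $\mathbb R$. Consider the map
\[
V\longmapsto e^{t\partial^2}\big(\chi W(\cdot,0)\big)+\int_0^te^{(t-t')\partial^2}g_V(t')\,\mathrm dt'
\]
in the norm $\sup_te^{-Nt}\|V(t)\|_{C^1}$. By \eqref{heat}, in either setting the image of $0$ has
norm at most $C_A\ve$, and the Lipschitz constant is at most $C_AKN^{-1/2}$, for some $C_A\geq1$.
Choose $N$ to make the latter at most $1/2$, and take $C_1=2C_Ae^N$. The map is then a contraction of
the ball of radius $2C_A\ve$. On the intervals, its fixed point is $W$. The holomorphic fixed point
restricts to a fixed point on the intervals, so it extends $W$.
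\end{proof}

\end{document}
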